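\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\epsilon}
\newcommand{\Lip}{\mathrm{Lip}_1}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the large risk aversion, small transaction cost limit for options on several assets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hynd's theorem that the price of a European option on several assets tends to a solution of a nonlinear Black--Scholes equation when transaction costs vanish and risk aversion grows. No corrector is inserted into a test function. Instead, optimizing the prices over the slow variables produces sub- and supersolutions of the associated eigenvalue problem. A Legendre transform compares their eigenvalues and gives a formula from which the properties of the limiting equation can be read off.
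\end{abstract}

\section{Introduction}

Davis, Panas and Zariphopoulou \cite{DPZ} used utility indifference to price European options under proportional transaction costs. Barles and Soner \cite{BS} took costs of size $\sqrt\eps$ and risk aversion $1/\eps$, and showed that for one asset the seller's price tends to a solution of a nonlinear Black--Scholes equation. Hynd \cite{H} proved the corresponding theorem for any number of assets. Our purpose is to give a simpler proof of Hynd's theorem.

Let $\cO=(0,\infty)^n$, let $\sigma$ be an invertible $n\times n$ matrix, and put $\Sigma=\sigma\sigma^t$. We write $d(p)$ for the diagonal matrix with entries $p_i$, and $|x|_1=\sum_i|x_i|$, $|x|_\infty=\max_i|x_i|$. The Black--Scholes operator is
$$
\cL z=z_t+\tfrac12\tr\big(\Sigma\, d(p)D_p^2z\,d(p)\big).
$$
For an option with payoff $g$, the equation to be studied is
\begin{equation}\label{zeq}
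\max_{1\le i\le n}\Big\{-\cL z-\frac1{2\eps}\big|\sigma^td(p)(D_pz-y)\big|^2,\ |z_{y_i}|-\sqrt\eps\,p_i\Big\}=0
\end{equation}
for $(t,p,y)\in(0,T)\times\cO\times\R^n$, with
\begin{equation}\label{term}
z(T,p,y)=g(p).
\end{equation}
Its limit as $\eps\to0$ is
\begin{equation}\label{limit}
\psi_t+\lambda\big(d(p)D^2\psi\,d(p)\big)=0\quad\text{in }(0,T)\times\cO,\qquad \psi(T,\cdot)=g.
\end{equation}
The function $\lambda$ is defined on the symmetric matrices $\mathcal S(n)$ by the eigenvalue problem
\begin{equation}\label{cell}
\max\big\{\lambda-F(A,x,Du,D^2u),\ |Du|_\infty-1\big\}=0,\qquad x\in\R^n,
\end{equation}
where
$$
F(A,x,\xi,X)=\tfrac12\tr\Sigma(A+AXA)+\tfrac12|\sigma^t(x+A\xi)|^2 .
$$
Let $Q=(-1,1)^n$, and let $\cW$ be the set of functions that are smooth and have positive definite Hessian in a neighborhood of $\overline Q$.

\begin{thm}\label{thm1}
For each $A\in\mathcal S(n)$, exactly one number $\lambda=\lambda(A)$ is such that \eqref{cell} has a continuous viscosity solution with $u(x)/|x|_1\to1$ as $|x|\to\infty$. It is given by
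\begin{equation}\label{formula}
\lambda(A)=\inf_{w\in\cW}\ \max_{\xi\in\overline Q}\ F\big(A,Dw(\xi),\xi,D^2w(\xi)^{-1}\big).
\end{equation}
The function $\lambda$ is convex, continuous and nondecreasing.
\end{thm}

Apart from \eqref{formula}, these assertions are in \cite{H}. We prove them again so that nothing is assumed from that paper. Its main result, \cite[Theorem 1.2]{H}, is contained in the next statement.

\begin{thm}\label{thm2}
Let $g\in C(\cO)$ and $T>0$.

(i) For every $\eps>0$, the problem \eqref{zeq}, \eqref{term} has a viscosity solution $z^\eps\in C((0,T]\times\cO\times\R^n)$.

(ii) Suppose that for some constant $L$ either
$$
0\le g\le L,\qquad\text{or}\qquad 0\le g(p)\le L|p|_1\ \text{ and }\ \lim_{|p|\to\infty}g(p)/|p|_1=L.
$$
Put $\ell(p)=L$ in the first case and $\ell(p)=L|p|_1$ in the second. Then the $z^\eps$ can be chosen so that
\begin{equation}\label{bounds}
\ell(p)-C_\eta-\eta|p|_1\le z^\eps(t,p,y)\le\ell(p)+\sqrt\eps\sum_ip_i(|y_i|+C)\quad\text{for all }\eta>0,
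\end{equation}
with $C_\eta$ and $C$ independent of $\eps$. As $\eps\to0$, every family of continuous solutions obeying \eqref{bounds} converges locally uniformly on $(0,T]\times\cO\times\R^n$ to one and the same viscosity solution of \eqref{limit}.
\end{thm}

The proofs in \cite{BS,H} use Evans's perturbed test function method \cite{E}, in which a solution of \eqref{cell}, the corrector, is inserted into a test function. For several assets the corrector is not explicit. It is shown in \cite{H} to be convex and, for $\det A\ne0$, of class $C^{1,\alpha}$, and it is then mollified. That argument also uses separate doubling arguments for the comparison and the convexity of eigenvalues, the one-dimensional solution of \cite{BS}, and a sharp lower bound on the growth of $z^\eps$ in $y$. Possama\"{\i}, Soner and Touzi \cite{PST} likewise rely on a convex, regular corrector in a related investment problem.

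We need none of these ingredients, and in particular we do not reprove the convexity and regularity of the corrector. Two observations replace them. First, the minimum over $(t,p)$ of $z^\eps$ minus a test function is, after rescaling, almost a supersolution of \eqref{cell}, and the maximum is almost a subsolution. So it is enough to compare eigenvalues. Second, the supersolution inequality becomes convex under the Legendre transform, so it survives mollification. This gives the comparison and \eqref{formula} together.

Several ideas are borrowed. The fast variable below comes from \cite{BS,H}. The vanishing discount construction and the passage from convexity to monotonicity of $\lambda$ follow \cite{H}. Relaxed limits are due to Barles and Perthame \cite{BP}, and Perron's method for viscosity solutions to Ishii \cite{I}. Eliminating variables by an infimum is a familiar device in the viscosity theory. The Legendre step is close to the convex envelope argument of Alvarez, Lasry and Lions \cite{ALL}, and to the smoothing of Bellman inequalities used by Krylov \cite{K}. Formula \eqref{formula} is an analogue of the inf--max formula for Ma\~n\'e's critical value \cite{CIPP}.

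Sections \ref{sec:eig} and \ref{sec:prop} prove Theorem \ref{thm1}, and Section \ref{sec:conv} proves the convergence in Theorem \ref{thm2}. Section \ref{sec:exist}, which is independent of them, constructs $z^\eps$. We first recall the model and record the calculation that links \eqref{zeq} to \eqref{cell}.

\medskip
\noindent{\bf The model}. The stock prices satisfy $dP=d(P)\sigma\,dW$ with $P(t)=p$, and the seller holds $Y$ shares, starting from $y$. The solution of \eqref{zeq} considered in \cite{H} is the value function
$$
\inf_Y\ \eps\log\E\exp\frac1\eps\Big(g(P(T))-\int_t^TY\cdot dP+\sqrt\eps\sum_i\int_t^TP_i\,|dY_i|\Big).
$$
It obeys \eqref{bounds}: the lower bound is Jensen's inequality, and the upper bound comes from trading once to the position $D\ell$ (compare \cite[Lemma 4.2(i)]{H}). So part (ii) covers this solution as well. For rapidly growing $g$ the value function is infinite, and part (i) is then only a statement about the PDE. The model is not used in any proof below.

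\medskip
\noindent{\bf The fast variable}. Given smooth functions $\phi(t,p)$ and $\chi(x)$, set
\begin{equation}\label{fast}
x=d(p)\frac{D\phi-y}{\sqrt\eps},\qquad \Phi(t,p,y)=\phi(t,p)+\eps\chi(x),
\end{equation}
and let $A=d(p)D^2\phi\,d(p)$ and $B=A+\sqrt\eps\,d(x)$. Then $D_px\,d(p)=B/\sqrt\eps$ and $\cL x_i=\cL(p_i\phi_{p_i})/\sqrt\eps$. The chain rule gives
\begin{gather*}
\Phi_{y_i}=-\sqrt\eps\,p_i\chi_{x_i},\qquad d(p)(D_p\Phi-y)=\sqrt\eps\,(x+BD\chi),\\
\cL\Phi=\phi_t+\tfrac12\tr\Sigma(A+BD^2\chi B)+\sqrt\eps\sum_i\chi_{x_i}\cL(p_i\phi_{p_i}).
\end{gather*}
Therefore, locally uniformly in $(t,p)$,
\begin{equation}\label{chain}
\cL\Phi+\frac1{2\eps}\big|\sigma^td(p)(D_p\Phi-y)\big|^2=\phi_t+F(B,x,D\chi,D^2\chi)+\sqrt\eps\,O(|x|+|D\chi|).
\end{equation}

\section{The eigenvalue problem}\label{sec:eig}

Sub- and supersolutions are real valued, semicontinuous, and understood in the viscosity sense \cite{CIL}. A subsolution of an inequality that does not differentiate certain variables remains a subsolution when those variables are frozen; one sees this by adding a large quadratic penalty in them to the test function. In particular, gradient constraints give the expected Lipschitz bounds. Thus subsolutions of \eqref{cell} belong to
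$$
\Lip=\{u:\ |u(x)-u(x')|\le|x-x'|_1\ \text{ for all }x,x'\in\R^n\},
$$
and subsolutions of \eqref{zeq} satisfy, for $t<T$,
\begin{equation}\label{lip}
|z(t,p,y)-z(t,p,y')|\le\gamma(p,y-y'),\qquad \gamma(p,y):=\sqrt\eps\sum_ip_i|y_i|.
\end{equation}
A sub- or supersolution \emph{with eigenvalue} $\mu$ is one of \eqref{cell} with $\lambda=\mu$. We denote the right side of \eqref{formula} by $\Lambda(A)$. It is finite, and $\Lambda(A)\ge\frac12\tr\Sigma A$.

\subsection{A growth estimate}

As $\sigma$ is invertible, there are constants $c,C>0$ such that, for all $A$ and $x$,
\begin{equation}\label{coercive}
F(A,x,\xi,X)\ge c|x|^2-C(1+|A|^2)\qquad\text{if }|\xi|_\infty\le1,\ -I\le X\le I.
\end{equation}
We will combine this with the test function $\rho(x)=\sum_i\sqrt{1+x_i^2}$, which satisfies
$$
\rho(x)\ge|x|_1,\qquad \min\rho=\rho(0)=n,\qquad |D\rho|_\infty<1,\qquad 0\le D^2\rho\le I.
$$

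\begin{lem}\label{growth}
Let $u\in\Lip$ be bounded below and be a supersolution of
$$
\max\{K+|x|_1-F(A,x,Du,D^2u),\ |Du|_\infty-1\}=0.
$$
Then $u(x)\ge u(0)+|x|_1-C$, where $C$ depends only on $K$, $A$ and $\sigma$.
\end{lem}

\begin{proof}
For $a\in\R^n$, let $b$ minimize $u+\rho(\cdot-a)$. Since $|D\rho|_\infty<1$, the supersolution property and \eqref{coercive} give $K+|b|_1\ge c|b|^2-C(1+|A|^2)$. So $|b|_1\le R$ with $R=R(K,A,\sigma)$, and
$$
u(a)+n\ge u(b)+|a-b|_1\ge u(0)+|a|_1-2R.\qedhere
$$
\end{proof}

\subsection{Comparison of eigenvalues}

If $\sigma_1,\dots,\sigma_n$ are the columns of $\sigma$ and $M>0$, then
$$
\tr(\Sigma AM^{-1}A)=\sum_j\max_{\zeta\in\R^n}\{2\zeta\cdot A\sigma_j-M\zeta\cdot\zeta\}.
$$
Hence $H(A,x,\xi,M):=F(A,x,\xi,M^{-1})$ is nonincreasing in $M$, convex in $(x,\xi,M)$ for fixed $A$, and convex in $(A,x,M)$ for fixed $\xi$.

\begin{prop}\label{compare}
(i) If there is a subsolution $u$ with eigenvalue $\mu$, then $\mu\le\Lambda(A)$.

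(ii) If there is a supersolution $u\in\Lip$ with eigenvalue $\mu$ that is bounded below, then $\mu\ge\Lambda(A)$.
\end{prop}

\begin{proof}
1. For (i), take $w\in\cW$ and $\kappa>1$ such that $w$ is smooth with $D^2w>0$ near $\kappa\overline Q$. Set
$$
\chi(x)=\max_{\xi\in\kappa\overline Q}\{\xi\cdot x-w(\xi)\}\ge\kappa|x|_1-C .
$$
As $u\in\Lip$, the function $u-\chi$ has a maximum at some $x_0$. The maximizer $\xi_0$ in the definition of $\chi(x_0)$ is unique, so $\chi$ is differentiable at $x_0$ with gradient $\xi_0$. Using $u\in\Lip$ again, we get $\xi_0\in\overline Q$. Thus $\xi_0$ is an interior maximizer and $x_0=Dw(\xi_0)$. By the inverse function theorem, $\chi$ is smooth near $x_0$ and $D^2\chi(x_0)=D^2w(\xi_0)^{-1}$. Testing $u$ with $\chi$ gives $\mu\le H(A,Dw(\xi_0),\xi_0,D^2w(\xi_0))$, which proves (i).

2. For (ii), Lemma \ref{growth} shows that the maximum in
$$
w(\xi)=\max_{x\in\R^n}\{\xi\cdot x-u(x)\}
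$$
is attained for each $\xi\in Q$. The function $w$ is convex. By Alexandrov's theorem \cite[Sections 6.3, 6.4]{EG}, it has a second order Taylor expansion at almost every point, with a locally integrable Hessian $\nabla^2w\ge0$, and its distributional Hessian is at least $\nabla^2w$.

Let $\xi$ be such a point and $x$ a corresponding maximizer, so that $x=Dw(\xi)$. Let $\delta\in(0,\frac14)$ and $M=\nabla^2w(\xi)+\delta I$. For small $h$ and $\zeta=M^{-1}h$ we have $w(\xi+\zeta)\le w(\xi)+x\cdot\zeta+\frac12M\zeta\cdot\zeta$, and so
$$
u(x+h)\ge(\xi+\zeta)\cdot(x+h)-w(\xi+\zeta)\ge u(x)+\xi\cdot h+\tfrac12M^{-1}h\cdot h .
$$
Since $|\xi|_\infty<1$, the supersolution property yields
$$
H\big(A,Dw(\xi),\xi,\nabla^2w(\xi)+\delta I\big)\le\mu\qquad\text{for almost every }\xi\in Q.
$$

3. Let $w_\delta$ be the convolution of $w$ with an even mollifier supported in the ball of radius $\delta$. By Jensen's inequality and the monotonicity of $H$ in $M$,
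\begin{equation}\label{moll}
H(A,Dw_\delta,\xi,D^2w_\delta+\delta I)\le\mu\qquad\text{on }(1-\delta)Q.
\end{equation}
In particular $v(\xi):=Dw_\delta(\xi)+A\xi$ is bounded there, independently of $\delta$. With $\theta=1-2\delta$, the function $\tilde w(\xi)=\theta^{-2}w_\delta(\theta\xi)+\frac\delta2|\xi|^2$ belongs to $\cW$, and
$$
D^2\tilde w(\xi)=D^2w_\delta(\theta\xi)+\delta I,\qquad D\tilde w(\xi)+A\xi=\theta^{-1}v(\theta\xi)+\delta\xi=v(\theta\xi)+O(\delta).
$$
So \eqref{moll} gives $\Lambda(A)\le\mu+O(\delta)$, and (ii) follows.
\end{proof}

A solution of \eqref{cell} with $u(x)/|x|_1\to1$ satisfies both hypotheses. Its eigenvalue must therefore be $\Lambda(A)$.

\subsection{Existence of an eigenvalue}

For $0<\delta<1$, consider
$$
\max\{\delta u-F(A,x,Du,D^2u),\ |Du|_\infty-1\}=0 .
$$
Let $K_0=\frac12\tr\Sigma A$ and $K=\max_{x\in\overline Q}F(A,x,x,I)\ge K_0$. The constant $K_0/\delta$ is a subsolution, and $K/\delta+|x|^2/2$ is a supersolution. The supremum $u_\delta$ of all subsolutions between them lies in $\Lip$, because each of them does. By Perron's method \cite[Lemmas 4.2, 4.4]{CIL}, it is a solution.

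We have $K_0\le\delta u_\delta(0)\le K$, and so $\delta u_\delta\le K+|x|_1$. Lemma \ref{growth} now gives
$$
|x|_1-C\le u_\delta(x)-u_\delta(0)\le|x|_1
$$
uniformly in $\delta$. Along a sequence $\delta\to0$, the numbers $\delta u_\delta(0)$ converge and the functions $u_\delta-u_\delta(0)$ converge locally uniformly. By stability, the limits solve \eqref{cell} with the required growth. This proves existence, uniqueness and \eqref{formula}.

\section{Convexity and monotonicity of the eigenvalue}\label{sec:prop}

\begin{proof}[End of the proof of Theorem \ref{thm1}]
The maximum in \eqref{formula} is jointly convex in $(A,w)$, and $\cW$ is convex. So $\lambda$ is convex. Being finite, it is continuous.

If $A\le0$, choose $w(\xi)=\frac12(I-A)\xi\cdot\xi$. Then $Dw+A\xi=\xi$ and
$$
A+A(D^2w)^{-1}A=A(I-A)^{-1}\le0,
$$
so $\lambda(A)\le C_0:=\frac12\max_{\overline Q}|\sigma^t\xi|^2$. For arbitrary $A$, any $E\ge0$ and $0<s<1$, convexity gives
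$$
\lambda(A-E)\le(1-s)\lambda\Big(\frac A{1-s}\Big)+s\lambda\Big(-\frac Es\Big)\le(1-s)\lambda\Big(\frac A{1-s}\Big)+sC_0 .
$$
Letting $s\to0$ gives $\lambda(A-E)\le\lambda(A)$.
\end{proof}

\section{Passage to the limit}\label{sec:conv}

Assume the hypotheses of Theorem \ref{thm2}(ii). The function $\ell$ is affine on $\cO$. If $z$ solves \eqref{zeq}, then so does $z(t,p,y+D\ell)-\ell(p)$, and the PDE in \eqref{limit} is unchanged by subtracting $\ell$ from $\psi$. Replacing $g$ by $g-\ell$, we may therefore assume that \eqref{bounds} holds with $\ell=0$ and that
\begin{equation}\label{gnorm}
-C_\eta-\eta|p|_1\le g(p)\le0\qquad\text{for all }\eta>0.
\end{equation}
This is all that will be used about the growth of $g$. On $(0,T]\times\cO$ define
$$
\overline z(t,p)=\limsup_{\substack{\eps\to0\\(t',p')\to(t,p)}}z^\eps(t',p',0),\qquad
\underline z(t,p)=\liminf_{\substack{\eps\to0\\(t',p')\to(t,p)}}\ \inf_{y\in\R^n}z^\eps(t',p',y).
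$$
These functions are upper and lower semicontinuous, respectively, and
\begin{equation}\label{zbounds}
-C_\eta-\eta|p|_1\le\underline z\le\overline z\le0 .
\end{equation}
The infimum over $y$ is what makes a growth estimate for $z^\eps$ in $y$ unnecessary.

\begin{prop}\label{project}
Let $\phi$ be smooth, $(t_0,p_0)\in(0,T]\times\cO$, and
$$
\mu=-\phi_t(t_0,p_0),\qquad A_0=d(p_0)D^2\phi(t_0,p_0)d(p_0).
$$

(i) If $\underline z-\phi$ has a local minimum at $(t_0,p_0)$, and $t_0<T$ or $\underline z(T,p_0)\ne g(p_0)$, then $\mu\ge\lambda(A_0)$.

(ii) If $\overline z-\phi$ has a local maximum at $(t_0,p_0)$, and $t_0<T$ or $\overline z(T,p_0)\ne g(p_0)$, then $\mu\le\lambda(A_0)$.
\end{prop}

\begin{proof}
We may assume that the extremum equals $0$ and is strict on a compact neighborhood $N$ of $(t_0,p_0)$ in $(0,T]\times\cO$. In the variables \eqref{fast}, the function $z^\eps-\phi$ becomes
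$$
U^\eps(t,p,x)=z^\eps\big(t,p,D\phi(t,p)-\sqrt\eps\,d(p)^{-1}x\big)-\phi(t,p).
$$
By \eqref{lip}, $U^\eps(t,p,\cdot)/\eps\in\Lip$.

1. For (i), put
$$
u^\eps(x)=\frac1\eps\min_{(t,p)\in N}U^\eps(t,p,x).
$$
This function lies in $\Lip$ and is bounded below. By the definition of $\underline z$, we have $\eps\inf u^\eps\to0$ along a sequence $\eps\to0$, to which we restrict ourselves.

Suppose that $\eps u^\eps(x_\eps)\to0$, and let $(t_\eps,p_\eps)$ attain the minimum defining $u^\eps(x_\eps)$. At any cluster point of $(t_\eps,p_\eps)$ we have $\underline z-\phi\le0$, so $(t_\eps,p_\eps)\to(t_0,p_0)$. Also $t_\eps<T$ for small $\eps$. Otherwise $t_0=T$, and \eqref{term} would give $g(p_0)=\phi(T,p_0)=\underline z(T,p_0)$.

Suppose in addition that $u^\eps-\chi_\eps$ has a local minimum at $x_\eps$, where $\chi_\eps$ is smooth and $|D\chi_\eps(x_\eps)|_\infty<1$. Then $U^\eps-\eps\chi_\eps$ has an interior local minimum at $(t_\eps,p_\eps,x_\eps)$. In the original variables, the function $\Phi$ of \eqref{fast} with $\chi=\chi_\eps$ touches $z^\eps$ from below, up to a constant, and $|\Phi_{y_i}|<\sqrt\eps\,p_i$ there for all $i$. So \eqref{zeq} and \eqref{chain} give
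\begin{equation}\label{key}
\begin{gathered}
\mu\ge F\big(B_\eps,x_\eps,D\chi_\eps(x_\eps),D^2\chi_\eps(x_\eps)\big)-o(1)(1+|x_\eps|),\\
|B_\eps-A_0|\le o(1)(1+|x_\eps|).
\end{gathered}
\end{equation}

2. Choose $a_\eps$ with $u^\eps(a_\eps)\le\inf u^\eps+1$, and let $b_\eps$ minimize $u^\eps+\rho(\cdot-a_\eps)$. As $\rho$ is least at $0$, we have $u^\eps(b_\eps)\le\inf u^\eps+1$. Hence \eqref{key} applies with $x_\eps=b_\eps$ and $\chi_\eps=-\rho(\cdot-a_\eps)$. With \eqref{coercive} it gives $(c-o(1))|b_\eps|^2\le C$. Thus $b_\eps$ is bounded, and
$$
u^\eps(0)\le\inf u^\eps+C .
$$
Along a subsequence, $u^\eps-u^\eps(0)$ converges locally uniformly to some $u\in\Lip$ with $u\ge-C$. Moreover, $\eps u^\eps\to0$ locally uniformly.

3. Let $u-\chi$ have a strict local minimum at $x$, with $\chi$ smooth and $|D\chi(x)|_\infty<1$. Then $u^\eps-\chi$ has local minima at points $x_\eps\to x$, and \eqref{key} gives $\mu\ge F(A_0,x,D\chi(x),D^2\chi(x))$. So $u$ is a supersolution with eigenvalue $\mu$ for the matrix $A_0$. Proposition \ref{compare}(ii) proves (i).

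4. For (ii), put $u^\eps(x)=\eps^{-1}\max_NU^\eps(\cdot,\cdot,x)\in\Lip$. For bounded $x$, \eqref{lip} shows that
$$
U^\eps(t,p,x)=z^\eps(t,p,0)-\phi(t,p)+O(\sqrt\eps)\qquad\text{on }N.
$$
Hence, along a suitable sequence, $\eps u^\eps\to0$ and $u^\eps-u^\eps(0)\to u\in\Lip$ locally uniformly. If $u-\chi$ has a strict local maximum at $x$, then $u^\eps-\chi$ has local maxima at points $x_\eps\to x$. As in step 1, the maximizers $(t_\eps,p_\eps)$ for $u^\eps(x_\eps)$ tend to $(t_0,p_0)$ and have $t_\eps<T$. Now $\Phi$ touches $z^\eps$ from above, so \eqref{zeq} and \eqref{chain} give $\mu\le F(A_0,x,D\chi(x),D^2\chi(x))$ in the limit. Thus $u$ is a subsolution with eigenvalue $\mu$, and Proposition \ref{compare}(i) proves (ii).
\end{proof}

\begin{proof}[Proof of the convergence in Theorem \ref{thm2}]
1. By Proposition \ref{project}, $\overline z$ is a subsolution and $\underline z$ is a supersolution of the PDE in \eqref{limit}. We claim that
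\begin{equation}\label{atT}
\overline z(T,\cdot)\le g\le\underline z(T,\cdot).
\end{equation}
If $\overline z(T,p_0)>g(p_0)$, choose a small $r>0$ such that $g(p)<\overline z(T,p_0)$ for $|p-p_0|\le r$. Let
$$
\phi=M_1|p-p_0|^2+M_2(T-t),
$$
and let $(t_1,p_1)$ maximize $\overline z-\phi$ over $T-r\le t\le T$, $|p-p_0|\le r$. For large $M_1,M_2$ we have $t_1>T-r$ and $|p_1-p_0|<r$. Also $\overline z(t_1,p_1)\ge\overline z(T,p_0)>g(p_1)$. Proposition \ref{project}(ii) then gives $M_2\le\lambda(2M_1d(p_1)^2)$, which is false if $M_2$ is chosen large after $M_1$. If $\underline z(T,p_0)<g(p_0)$, minimizing $\underline z+\phi$ leads in the same way to $-M_2\ge\lambda(-2M_1d(p_1)^2)$, again a contradiction.

2. The function
$$
\beta(t,p)=\sum_i(p_i-\log p_i)+\lambda(I)(T-t)
$$
is a positive classical solution of the PDE in \eqref{limit}. Since $\lambda$ is convex, $v=(1-\eta)\underline z+\eta\beta$ is a supersolution for $0<\eta<1$. By \eqref{zbounds},
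$$
v\ge\underline z+\eta\beta\ge-C_{\eta/2}+\eta\sum_i\big(\tfrac12p_i-\log p_i\big).
$$
So $\overline z\le0\le v$ for $p$ outside a compact subset of $\cO$, and $\overline z\le g\le v$ at $t=T$ by \eqref{atT}.

In the variables $\tau=T-t$ and $s_i=\log p_i$, the PDE reads
$$
\psi_\tau=\lambda\big(D_s^2\psi-d(D_s\psi)\big).
$$
The right side is a continuous function of $(D_s\psi,D_s^2\psi)$ alone and is nondecreasing in $D_s^2\psi$. For such an equation, a subsolution and a supersolution that are ordered on the parabolic boundary of a bounded cylinder are ordered inside \cite[Theorem 8.2]{CIL}. Applying this on large cylinders gives $\overline z\le v$, and letting $\eta\to0$ gives $\overline z\le\underline z$.

3. Hence $\psi:=\overline z=\underline z$ is a continuous solution of \eqref{limit}. If $(t_\eps,p_\eps,y_\eps)\to(t,p,y)$, then by \eqref{lip} every limit point of $z^\eps(t_\eps,p_\eps,y_\eps)$ lies between $\underline z(t,p)$ and $\overline z(t,p)$. This is the asserted locally uniform convergence. Step 2 also applies when $\overline z$ and $\underline z$ come from different families, so $\psi$ does not depend on the family.
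\end{proof}

\section{Solutions for fixed $\eps$}\label{sec:exist}

It remains to construct $z^\eps$, which \cite{H} obtains from the dynamic programming results of \cite{DPZ}. We use Perron's method. Continuity will come from a version of the classical harmonic replacement, so no comparison principle for \eqref{zeq} is needed.

Let $\cC=[t_1,t_2)\times D$, where $0<t_1<t_2\le T$ and $D$ is an open ball with $\overline D\subset\cO$, and let $\Gamma=\overline\cC\setminus\cC$. The operator $\cL$ is uniformly parabolic on $\overline\cC$, backward in time, so its Dirichlet problem is solvable for continuous data on $\Gamma$ \cite[Chapter 3]{F}. By monotone limits, the solution $\cP f$ is also defined for bounded upper semicontinuous data $f$, and it has the following standard properties.
\begin{itemize}
\item Each value of $\cP f$ is the average of $f$ against a probability measure on $\Gamma$.
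\item $\cP f$ is smooth in $\cC$, and $\cL\cP f=0$ there.
\item At each point of $\Gamma$, the upper limit of $\cP f$ is at most $f$, and $\cP f$ tends to $f$ if $f$ is continuous at that point.
\end{itemize}
If $v$ is a subsolution of \eqref{zeq} and $y$ is frozen, then $V=\exp((v-y\cdot p)/\eps)$ satisfies $\cL V\ge0$ in the viscosity sense. Comparison with classical solutions gives
\begin{equation}\label{submean}
V\le\cP V\qquad\text{in }\cC .
\end{equation}

\begin{prop}\label{perron}
Let $\underline v\le\overline v$ be a subsolution and a supersolution of \eqref{zeq}, both continuous on $(0,T]\times\cO\times\R^n$. Assume that $\overline v$ satisfies \eqref{lip} and that $\underline v\le g\le\overline v$ at $t=T$. Let $\mathcal V$ be the set of subsolutions $v$, upper semicontinuous up to $t=T$, with $v\le\overline v$ everywhere and $v\le g$ at $t=T$. Then $z=\sup\mathcal V$ is a continuous solution of \eqref{zeq}, \eqref{term}.
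\end{prop}

\begin{proof}
1. Fix $y$ and a cylinder with $t_2=T$. Let $f=g$ on $\{T\}\times D$ and $f=\overline v(\cdot,\cdot,y)$ on the rest of $\Gamma$. By \eqref{submean}, every $v\in\mathcal V$ satisfies
$$
e^{(v-y\cdot p)/\eps}\le\cP\big(e^{(f-y\cdot p)/\eps}\big)\qquad\text{in }\cC.
$$
Together with \eqref{lip}, this shows that the upper semicontinuous envelope $z^*$ is at most $g$ at $t=T$. By \cite[Lemma 4.2]{CIL}, the function equal to $z^*$ for $t<T$ and to $g$ for $t=T$ belongs to $\mathcal V$, so it equals $z$. Thus $z\in\mathcal V$, and $z$ satisfies \eqref{term} and \eqref{lip}.

2. Fix $y_0$ and any cylinder $\cC$. Write $Z=z(\cdot,\cdot,y_0)$, and let $\omega$ be the oscillation of $\overline v(\cdot,\cdot,y_0)$ on $\overline\cC$. We claim that
\begin{equation}\label{supermean}
z\ge h:=\cP Z-\omega-\gamma(p,y-y_0)\qquad\text{in }\cC\times\R^n.
\end{equation}
Let $v=\max\{z,h\}$ in $\cC\times\R^n$ and $v=z$ elsewhere. Since $\cP Z-\omega\le\overline v(\cdot,\cdot,y_0)$, the bound \eqref{lip} for $\overline v$ gives $v\le\overline v$. By \eqref{lip} for $z$, the upper limit of $h$ on $\Gamma\times\R^n$ is at most $z$. So $v$ is upper semicontinuous.

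A test function $\Phi$ touching $v$ from above touches either $z$ or $h$. In the second case $|\Phi_{y_i}|\le\sqrt\eps\,p_i$ and $\cL\Phi\ge\cL h=0$, because $\gamma$ is linear in $p$. This holds also at $t=t_1$, where $\Phi_t\ge h_t$. Hence $v\in\mathcal V$, and \eqref{supermean} follows.

3. We show that $z$ is lower semicontinuous at $(t_0,p_0,y_0)$. Let $\overline\cC$ run through neighborhoods of $(t_0,p_0)$ in $(0,T]\times\cO$ that shrink to this point. Then $\omega\to0$. If $t_0=T$, the claim follows from \eqref{supermean}, since $\cP Z$ tends to $g(p_0)$ at $(T,p_0)$.

If $t_0<T$, put $m=\max_{\overline\cC}Z$, which tends to $Z(t_0,p_0)$. As $z\ge\underline v$, the values of $Z-m$ on $\overline\cC$ lie in a fixed interval $[-M,0]$. On that interval $e^{s/\eps}\le1+cs$ for some $c>0$. Evaluating \eqref{submean} for $z$ at $(t_0,p_0)$ therefore gives
$$
e^{(Z(t_0,p_0)-m)/\eps}\le(1+o(1))\big(1+c\,(\cP Z(t_0,p_0)-m)\big).
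$$
The left side tends to $1$, so $\cP Z(t_0,p_0)\to Z(t_0,p_0)$. Since $\cP Z$ is continuous, \eqref{supermean} proves the claim.

4. So $z$ is continuous. At points where $z=\overline v$, it inherits the supersolution inequality from $\overline v$. If that inequality failed at a point where $z<\overline v$, the bump construction \cite[Lemma 4.4]{CIL} would produce a larger element of $\mathcal V$.
\end{proof}

\begin{proof}[Proof of the existence assertions in Theorem \ref{thm2}]
1. For smooth $f(t,p)$, put
$$
e=-\cL f-\frac1{2\eps}|\sigma^td(p)D_pf|^2.
$$
Then $f+\gamma$ is a supersolution wherever $e\ge0$. Indeed, a test function touching from below has $|\Phi_{y_i}|=\sqrt\eps\,p_i$ if $y_i\neq0$. If $y=0$, its restriction to $y=0$ touches $f$ from below.

Under the normalization \eqref{gnorm}, apply Proposition \ref{perron} with $\overline v=\gamma$ and $\underline v=-C_\eta-\eta|p|_1$. The resulting solution does not depend on $\eta$, and so it satisfies \eqref{bounds}. This completes the proof of part (ii).

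2. For part (i), let $g$ be any continuous function. We need a smooth $\varphi$ on $[0,T]\times\cO$ with $\cL\varphi=0$ and $\varphi(T,\cdot)\le g$. If $g$ is bounded below, as payoffs are, a constant will do.

In general, note that in the variables $\log p_i$ the operator $\cL$ has constant coefficients and a fundamental solution supported in $\{t\le0\}$. For such an operator, $\cL u=k$ has a smooth solution supported in $\{t\le T\}$ whenever $k$ is smooth and supported there, with no restriction on growth \cite[Section 12.8]{Ho}. By Borel's lemma there is a smooth $\varphi_0$ with $\varphi_0(T,\cdot)\le g$ and with $\cL\varphi_0$ vanishing to infinite order at $t=T$. Take $k=1_{\{t\le T\}}\cL\varphi_0$ and $\varphi=\varphi_0-u$.

3. Choose a smooth $f_0(p)\ge\max\{g(p),\max_{0\le t\le T}\varphi(t,p)\}$. Then choose a smooth $f_1(p)>0$ so large that $f=f_0+(T-t)f_1$ has $e>0$ at $t=T$. Let $\theta=\max\{e,0\}/(T-t)$, with $\theta=\infty$ at $t=T$, and set
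$$
\underline v=\varphi-\gamma,\qquad \overline v=f+\min\{\gamma,\theta-\gamma\}\ge\underline v .
$$
Both functions are continuous and satisfy \eqref{lip}, and $\underline v\le g\le\overline v$ at $t=T$. The function $\underline v$ is a subsolution, since $\cL\underline v=0$ for each fixed $y$.

Where $\gamma<\theta-\gamma$, we have $e>0$ and $\overline v=f+\gamma$ nearby, so $\overline v$ is a supersolution by step 1. At any other point, a test function touching $\overline v$ from below also touches $f+\theta-\gamma$ from below. This forces $y_1\ne0$ and $|\Phi_{y_1}|=\sqrt\eps\,p_1$. So $\overline v$ is a supersolution everywhere, and Proposition \ref{perron} proves (i).
\end{proof}

\end{document}
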